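# Joule's Law and Entropy Production in Transport Phenomena up to the Heating Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Suzuki obtained the entropy production $\sigma E^2/T$ of electric conduction from the second-order term of the density matrix, taking $dS=dU/T$ as a definition. We derive both the Joule heat and this relation from the exact von Neumann equation, throughout the range $1\ll t\ll E^{-2}$ and uniformly in the volume. The exponent 2 is optimal. The systems are lattice fermions with arbitrary finite-range interactions, at high temperature or in a unique translation-invariant phase. The field has constant strength and is reversed at random at an arbitrarily small rate, which realizes the adiabatic factor of the Kubo formula. A single unitary evolution then obeys Joule's law, with probability tending to one, *if and only if* the conductivity measure has no atoms. At high temperature, the Jaynes entropy built from the energy and any nondegenerate finite set of relaxing observables grows at the rate $\sigma E^2/T$. For Suzuki's relaxation-type equations, Ohm's law is proved at all times, with $\tau_{\rm r}E^2$ as the small parameter. No thermalization hypothesis is used. A solvable model with $0<\sigma<\infty$ shows that, without reversals, Joule's law can fail as soon as $t\gg1/|E|$.

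## 1. Introduction

Kubo [1] expressed the conductivity $\sigma$ by an equilibrium correlation function, by expanding the von Neumann equation to first order in the field. Van Kampen [2] objected that such an expansion is reliable only for very short times. The resulting long-time problem is not solved merely by showing that the Kubo integral converges [3].

Suzuki [4,5] pointed out that the second-order term $\rho_2(t)$ carries the Joule heat $\sigma E^2$. He identified this heat, divided by $T$, with the entropy production, and he constructed steady states from symmetry-separated equations with relaxation terms. Two questions remain. Since $\rho_2(t)$ grows with the time and the volume, for how long does it describe the true energy? And does an entropy that also registers the current and other nonequilibrium variables increase by $dU/T$?

The energy per site is bounded, so the law $\sigma E^2t$ must fail beyond a time of order $E^{-2}$, which we call the heating time. We treat all shorter times, without expanding the density matrix.

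The linear response scheme and our assumption on the equilibrium state are set up in Section 2. Previous results are reviewed in Section 3. Joule's law for a single unitary evolution is derived in Section 4 (Theorem 1), and the entropy production in Section 5 (Theorem 2). Ohm's law and the steady states are treated in Section 6 (Theorem 3). Section 7 discusses the scope of the results. The equilibrium estimates and the static counterexample are given in the Appendices.

## 2. The linear response scheme on a lattice and the stability of equilibrium

We set $\hbar$, $k_{\rm B}$ and the charge equal to one. Let $\Lambda\subset\mathbb Z^d$ be a box of $V$ sites, with a fixed number of fermion modes per site. A *local observable* is a sum $B=\sum_xB_x$ of self-adjoint terms commuting with the particle number $N$. Here $B_x$ is supported near $x$, with range and norm bounded independently of $x$ and $\Lambda$.

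The Hamiltonian $\mathcal H_0$ is any local observable. It may contain interactions and impurity potentials, and it includes the chemical potential. Constants $c$ never depend on the volume, the field, the time or the relaxation rates.

The density matrix obeys

$$i\frac{\partial\rho}{\partial t}=[\mathcal H_0-F(t)A,\rho],\qquad A=\sum_xx_1n_x,\qquad \rho(0)=\rho_0\propto e^{-\beta\mathcal H_0},\tag{1}$$

with $\beta=1/T$. Averages are taken per site: $\langle B\rangle_\rho=V^{-1}{\rm Tr}\,\rho B$ and $\langle B\rangle_t=\langle B\rangle_{\rho(t)}$. We write $B(s)=e^{is\mathcal H_0}Be^{-is\mathcal H_0}$. The current is $J=i[\mathcal H_0,A]$, and the absorbed energy is $w(t)=\langle\mathcal H_0\rangle_t-\langle\mathcal H_0\rangle_0$. Equation (1) gives the exact relations

$$\dot w=F\langle J\rangle_t,\qquad
\langle B\rangle_{t+u}=\langle B(u)\rangle_{t}+\int_0^uF(t+v)\,\langle i[B(u-v),A]\rangle_{t+v}\,dv.\tag{2}$$

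For local $B$ and every state $\rho$, the Lieb–Robinson bound yields (Appendix A.1)

$$|\langle i[B(s),A]\rangle_\rho|\le c(1+|s|)^{d+1}.\tag{3}$$

The response function and the Kubo conductivity are

$$K(s)=i[J(s),A],\qquad C(s)=\langle K(s)\rangle_0,\qquad \sigma_\epsilon=\int_0^\infty e^{-\epsilon s}C(s)\,ds.\tag{4}$$

With the Gibbs weights $p_n$ and the energy differences $\omega_{mn}$ of $\mathcal H_0$, we have

$$C(s)=V^{-1}\sum_{m,n}(p_n-p_m)\,\omega_{mn}|A_{mn}|^2\cos\omega_{mn}s .$$

The coefficients are nonnegative, so $\sigma_\epsilon\ge0$. Since $C(0)$ and $C''(0)$ are bounded, $C$ converges locally uniformly along a subsequence of boxes. We take $V\to\infty$ along such a sequence and write the limit as $C_\infty(s)=\int e^{i\nu s}\mu(d\nu)$. The positive symmetric measure $\mu$ is the conductivity measure.

The distance from equilibrium will be measured by the excess free energy per site,

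$$\Delta(\rho)=\frac TV{\rm Tr}\,\rho(\log\rho-\log\rho_0)
=\langle\mathcal H_0\rangle_\rho-\langle\mathcal H_0\rangle_0-\frac TV\big(S_{\rm vN}(\rho)-S_{\rm vN}(\rho_0)\big).\tag{5}$$

It is nonnegative and convex. The von Neumann entropy $S_{\rm vN}$ is conserved by Eq. (1), and therefore $\Delta(\rho(t))=w(t)\ge0$. This is the passivity of the Gibbs state [6].

We now define

$$m(s,\delta)=\max_{\Delta(\rho)\le\delta}|\langle K(s)\rangle_\rho-C(s)|,\qquad M_\epsilon(\delta)=\int_0^\infty e^{-\epsilon s}m(s,\delta)\,ds.\tag{6}$$

The equilibrium state is called *stable* if $m(s,\delta)\to0$ for each $s$ whenever $V\to\infty$ and $\delta\to0$. By Eq. (3) and dominated convergence, $M_\epsilon(\delta)$ then tends to zero for each $\epsilon>0$. Appendix A proves stability in two cases.

(i) The interaction is translation invariant, the boxes are cubes, and the translation-invariant equilibrium state at temperature $T$ is unique.

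(ii) $\mathcal H_0$ is arbitrary and $\beta\le\beta_0$. Here $\beta_0>0$ depends only on $d$, the number of modes per site, and the range and size of the terms. In this case there is an exponent $p=p(d)$ such that, in every volume,

$$M_\epsilon(\delta)\le c\,\epsilon^{-p}\sqrt\delta\qquad(0<\epsilon\le1).\tag{7}$$

## 3. Previous results on the Joule heat and entropy production

### 3.1. Expansion in the field at a fixed time

The closest rigorous work is by Bru, de Siqueira Pedra and Hertling [7] for free fermions, and by Bru and de Siqueira Pedra [8] for interacting fermions with disorder. They identify heat with relative entropy, construct $\mu$, and prove Ohm's and Joule's laws uniformly in the volume. The field is a pulse of fixed duration whose amplitude tends to zero.

### 3.2. Long times at low temperature or with reservoirs

Response theory for slow driving has been established for weakly interacting fermions [9,10] and spins [11], provided that the temperature tends to zero with the driving rate. The long-time problem has also been solved for certain systems coupled to free reservoirs; see [3]. These results do not describe the bulk heating of an interacting system at a fixed initial temperature.

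### 3.3. Heating by periodic and random fields

Prethermalization theorems [12] bound the heating rate from above but do not determine it. Russomanno, Silva and Santoro [13] showed that absorption under periodic driving can depart from linear response after a finite time. Heating by a static field [14] and by telegraph noise [15] has been studied numerically in particular models.

### 3.4. Second-law inequalities

Mori [16] proved an extensive increase of thermodynamic entropy after a quench. Chiba, Yoneta, Hamazaki and Shimizu [17] proved that a macroscopic entropy density cannot decrease under operations of fixed duration followed by relaxation. These inequalities do not give a rate.

To our knowledge, neither the Kubo heating rate nor the corresponding entropy production has been derived for general interacting systems over the whole range $t\ll E^{-2}$.

## 4. Derivation of Joule's law from the von Neumann equation up to the heating time

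We take $F(t)=E\xi_t$. The sign $\xi_t=\pm1$ is initially unbiased and flips at the Poisson rate $\epsilon/2$, so that its correlation function is $e^{-\epsilon|t|}$. One sign serves the whole sample, and for each realization Eq. (1) is unitary.

The use of relative entropy to control local averages comes from hydrodynamic limits [18]. The martingale decomposition is a standard device for random evolutions [19]. The additional ingredient is the following inequality.

### 4.1. A bound on the current from passivity

Let $\rho$ be unitarily equivalent to $\rho_0$, with $\Delta(\rho)\le\delta$. Put

$$\phi(u)=\langle J(u)\rangle_\rho,\qquad \chi(s)=|C(s)|+m(s,\delta).$$

A large current $\phi$ could be used to extract more energy than the state contains. To make this precise, choose $\delta'>\delta$ and $\kappa>\int_0^L\big(|C(s)|+m(s,\delta')\big)ds$. Apply to $\rho$ the auxiliary field $F=-\phi/2\kappa$ during $[0,L]$. As long as $w\le\delta'$, Eq. (2) and Young's convolution inequality give

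$$w(u)\le\delta+\int_0^uF\phi\,dv+\kappa\int_0^uF^2dv=\delta-\frac1{4\kappa}\int_0^u\phi^2dv .$$

Hence $w$ never reaches $\delta'$, and the inequality holds up to $u=L$. Passivity requires $w(L)\ge0$. By compactness of the state space, $m$ is right-continuous in $\delta$. Letting $\delta'$ and $\kappa$ decrease, we obtain

$$\int_0^L\langle J(u)\rangle_\rho^2\,du\le4\delta\int_0^L\chi(s)\,ds\qquad\text{for all }L>0.\tag{8}$$

This bound is independent of the history that produced $\rho$.

### 4.2. Separation of the work into heat and fluctuation

The process $Z_u=\xi_u-\xi_0+\epsilon\int_0^u\xi_v\,dv$ is a martingale with predictable quadratic variation $2\epsilon u$. Define

$$g(u)=\int_0^\infty e^{-\epsilon s}\langle J(s)\rangle_u\,ds,\qquad \hat\sigma(u)=\int_0^\infty e^{-\epsilon s}\langle K(s)\rangle_u\,ds .$$

The function $g$ is continuous and depends only on the past of $\xi$. It satisfies $g(0)=0$ and $\dot g=\epsilon g-\langle J\rangle_u+E\xi_u\hat\sigma$. Consequently $d(\xi g)=g\,dZ-\xi\langle J\rangle_u\,du+E\hat\sigma\,du$. Multiplication by $E$ and integration give the identity

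$$w(u)=E^2\int_0^u\hat\sigma(v)\,dv+R(u),\qquad R(u)=E\int_0^ug\,dZ-E\xi_ug(u).\tag{9}$$

Fix a final time $t$ and a length $L$ with $2/\epsilon\le L\le t$. Put

$$b=1+\sigma_\epsilon,\qquad\delta=bE^2t,\qquad a=\int_0^\infty e^{-s/L}\chi(s)\,ds .$$

Then $\int_0^v\chi\,ds\le ae^{v/L}$ for all $v$. Let $\theta$ be the first time at which $w$ reaches $\delta$, or $t$ if that is earlier. For $u\le\theta$, definition (6) gives

$$|\hat\sigma(u)-\sigma_\epsilon|\le M_\epsilon(\delta).\tag{10}$$

For the same times, the Schwarz inequality and Eq. (8) give

$$g(u)^2\le\int_0^\infty dv\,e^{-\epsilon v}\int_0^v\langle J(s)\rangle_u^2\,ds\le\frac{8\delta a}{\epsilon}.\tag{11}$$

This estimate alone would allow $R$ to be as large as the Joule heat. We need a better bound on the time integral of $g^2$.

Divide $[0,\theta]$ into at most $2t/L$ intervals of length at most $L$. In an interval starting at $t_0$, Eq. (2) shows that

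$$|\langle J(s)\rangle_{t_0+u}-\langle J(s+u)\rangle_{t_0}|\le|E|\int_0^{s+L}\chi\,dv\le|E|\,a\,e^{1+s/L}.$$

Apply Eq. (8) to $e^{-is\mathcal H_0}\rho(t_0)e^{is\mathcal H_0}$, which has the same energy as $\rho(t_0)$. It shows that $u\mapsto\langle J(s+u)\rangle_{t_0}$ has $L^2[0,L]$ norm at most $(4e\delta a)^{1/2}$ for every $s$. By Minkowski's inequality, each interval contributes at most $c\epsilon^{-2}(\delta a+LE^2a^2)$ to $\int g^2du$. Thus, for every realization,

$$\int_0^\theta g^2du\le\frac{c\,t}{\epsilon^2}\Big(\frac{\delta a}L+E^2a^2\Big).\tag{12}$$

Doob's maximal inequality, with Eqs. (11) and (12), now yields

$$\mathbb E\sup_{u\le\theta}R(u)^2\le c\,(E^2t)^2\Big(\frac{ab}{\epsilon L}+\frac{a^2}{\epsilon t}\Big).$$

Let $0<\eta<1$, and suppose that $M_\epsilon(\delta)\le\eta/2$. If $|R|\le\eta E^2t/2$ on $[0,\theta]$, then Eqs. (9) and (10) give $|w(u)-\sigma_\epsilon E^2u|\le\eta E^2t$ there. In particular $w(\theta)<\delta$, so that $\theta=t$. Chebyshev's inequality therefore gives, in every finite volume,

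$${\rm Prob}\Big(\sup_{u\le t}|w(u)-\sigma_\epsilon E^2u|>\eta E^2t\Big)\le\frac c{\eta^2}\Big(\frac{ab}{\epsilon L}+\frac{a^2}{\epsilon t}\Big).\tag{13}$$

### 4.3. Long-time limit and the role of the conductivity measure

Assume stability, fix $\epsilon$ and $L$, and consider the limit

$$V\to\infty,\qquad t\to\infty,\qquad E^2t\to0,\tag{14}$$

with no further relation among these quantities. Then $M_\epsilon(\delta)\to0$ and $a\to\int_0^\infty e^{-s/L}|C_\infty(s)|\,ds$. If $\mu$ has no atoms, this integral is $o(L)$ by Wiener's theorem. The right-hand side of Eq. (13) thus vanishes when $L\to\infty$ is taken last.

Conversely, suppose that $\mu(\{\nu\})>0$. At fixed $t$, Eqs. (2) and (3) give $w=O(E^2)$. Stability then allows us to replace $\langle K(s)\rangle_u$ by $C_\infty(s)$ in Eq. (2). As $V\to\infty$ and $E\to0$, we find, uniformly in the realization,

$$\frac{w(t)}{E^2t}\to\frac1{2t}\int\Big|\int_0^t\xi_ue^{i\nu'u}du\Big|^2\mu(d\nu')\ge\frac{\mu(\{\nu\})}{2t}\Big(\int_0^t\xi_u\cos\nu u\,du\Big)^2 .$$

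Up to a bounded term, the last integral equals $(\epsilon^2+\nu^2)^{-1}\int_0^t(\epsilon\cos\nu u-\nu\sin\nu u)\,dZ_u$. After division by $\sqrt t$ it tends to a nondegenerate Gaussian, by the martingale central limit theorem. If $t\to\infty$ slowly enough, $w(t)/E^2t$ therefore exceeds $\sigma_\epsilon+1$ with a probability bounded away from zero.

Finally we let $\epsilon\to0$ as well. Suppose that $\beta\le\beta_0$ and that $C_\infty$ is absolutely integrable. Take $V\to\infty$ first, and then

$$\epsilon\to0,\qquad\epsilon t\to\infty,\qquad\epsilon^{-2p}E^2t\to0.\tag{15}$$

Choose $L=\min\{t,(E^2t)^{-1/(2p)}\}$, so that $\epsilon L\to\infty$. The number $b$ stays bounded. By Eq. (7), $a$ stays bounded too and $M_\epsilon(\delta)\to0$. The right-hand side of Eq. (13) again vanishes. We have proved the following result.

**Theorem 1 (Joule's law).**

(a) *Let the equilibrium state be stable and let $\epsilon>0$. The relation*

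$$\frac1{E^2t}\sup_{u\le t}|w(u)-\sigma_\epsilon E^2u|\to0\quad\text{in probability}\tag{16}$$

*holds along every limit (14) if and only if $\mu$ has no atoms.*

(b) *Let $\beta\le\beta_0$ and $\int_0^\infty|C_\infty|\,ds<\infty$. Then Eq. (16) holds in the limit (15), with $\sigma_\epsilon$ replaced by the static Kubo conductivity $\sigma=\int_0^\infty C_\infty\,ds$.*

In (b) one may take $t=|E|^{-\alpha}$ for any $0<\alpha<2$, with $\epsilon$ a sufficiently small positive power of $|E|$. The field is then static over intervals whose typical length diverges.

The sufficiency proof also covers $F=E\xi_u\cos\omega u$ with fixed $\omega\ne0$. One inserts $\cos\omega(u+s)$ in the integral defining $g$, inserts $\cos\omega u\cos\omega(u+s)$ in that defining $\hat\sigma$, and takes $b=1+\int_0^\infty e^{-\epsilon s}|C|\,ds$. The estimates are unchanged. The heating rate becomes the golden-rule value $\frac12E^2\int_0^\infty e^{-\epsilon s}C(s)\cos\omega s\,ds$.

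## 5. Derivation of the entropy production for general macroscopic variables

Absorbed energy need not be heat, since it may be stored in the current or in another ordered motion [4]. We therefore use an entropy that can detect such storage. Choose local observables $B_0=\mathcal H_0,B_1,\dots,B_n$. Following Jaynes [20], define the entropy per site by

$$S(t)=V^{-1}\max\{S_{\rm vN}(\rho'):\ \langle B_i\rangle_{\rho'}=\langle B_i\rangle_t\ \text{ for }i=0,\dots,n\}.$$

Equation (5) gives

$$T\big(S(t)-S(0)\big)=w(t)-I(t),\qquad I(t)=\min\Delta(\rho'),\tag{17}$$

where the minimum is over the same states $\rho'$. In general we only know that $0\le I\le w$. The Clausius relation requires $I\ll w$.

In this section $\beta\le\beta_0$. The Gibbs variational principle reads

$$P(B):=V^{-1}\log{\rm Tr}\,e^{\log\rho_0+B}-\langle B\rangle_0=\max_\rho\{\langle B\rangle_\rho-\langle B\rangle_0-\beta\Delta(\rho)\}.\tag{18}$$

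The Hessian of $P$ at zero is Kubo's canonical covariance per site, denoted by $(B,B')$. In particular $C(s)=\beta(J,J(s))$. Appendix A introduces locality norms $\|\cdot\|_k$ and proves that, for some $k_0=k_0(d)$,

$$|\langle B\rangle_\rho-\langle B\rangle_0|\le c\|B\|_{k_0}\sqrt{\Delta(\rho)},\qquad(B,B)\le c\|B\|_{k_0}^2.\tag{19}$$

It also shows that, for $B$ with bounded terms of range $r$ and for $|\lambda|\le\lambda_r$,

$$|P(\lambda B)-\tfrac12\lambda^2(B,B)|\le c_r|\lambda|^3.\tag{20}$$

We call $B$ *relaxing* if its equilibrium autocorrelation decays in the mean:

$$\lim_{L\to\infty}\limsup_{V\to\infty}\frac1L\int_0^L|(B,B(s))|\,ds=0 .$$

For example, $J$ is relaxing exactly when $\mu$ has no atoms. We call the list $B_0,\dots,B_n$ *admissible* if each $B_i$ with $i\ge1$ is either $N$ or relaxing, and if the matrix $(B_i,B_j)$ is positive definite uniformly in $V$. The second condition excludes redundant variables.

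Consider an admissible list and any field with $|F|\le|E|$. Suppose that $w\le\delta$ on $[0,t]$, and put $y_i(u)=\langle B_i\rangle_u-\langle B_i\rangle_0$. By Eq. (19), $|y|\le c\sqrt\delta$.

We first bound $I$ by $y$. By Eq. (20), $P(\sum_i\lambda_iB_i)\ge c|\lambda|^2$ in a fixed ball about $\lambda=0$. For small $\delta$, the function $\lambda\cdot y-P(\sum_i\lambda_iB_i)$ thus has an interior maximum. At that point, the state proportional to $\exp(-\beta\mathcal H_0+\sum_i\lambda_iB_i)$ has the prescribed averages, and its $\beta\Delta$ equals the maximum value. Hence

$$I(u)\le c|y(u)|^2.\tag{21}$$

Here $y_0^2\le\delta^2$, and the component belonging to $N$ vanishes. It remains to show that each relaxing component has mean square $o(\delta)$.

Let $B$ be local, fix $L$, and put $Q=\int_0^Lf(u)B(u)\,du$ for a real $f$ with $\int_0^Lf^2du=1$. Young's inequality gives $(Q,Q)\le2\int_0^L|(B,B(s))|\,ds$. By Appendix A.1, $\|Q\|_{k_0+1}\le c_L$. We can therefore write $Q=Q'+Q''$, where $Q'$ has range $r$ and terms bounded by $c_L$, and $\|Q''\|_{k_0}\le c_L/r$. By Eq. (19),

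$$(Q',Q')^{1/2}\le v:=(Q,Q)^{1/2}+c_L/r .$$

Let $\Delta(\rho)\le\delta$ with $\delta$ small. Apply Eq. (19) to $Q''$, and Eqs. (18) and (20) to $\lambda Q'$ with $\lambda=\sqrt{2\beta\delta}/v$. The result is

$$\langle Q\rangle_\rho-\langle Q\rangle_0\le\sqrt{2\beta\delta}\,\big((Q,Q)^{1/2}+c_L/r\big)+c_{r,L}\,\delta .$$

We maximize over $f$, and let $\delta\to0$ and then $r\to\infty$. This gives, uniformly in $V$ and $\rho$,

$$\int_0^L\big(\langle B(u)\rangle_\rho-\langle B\rangle_0\big)^2du\le4\beta\delta\Big(\int_0^L|(B,B(s))|\,ds+o(1)\Big)\qquad(\delta\to0).\tag{22}$$

Now let $t\ge L$ and divide $[0,t]$ into at most $2t/L$ intervals of length at most $L$. Within each interval, the field changes $y_i$ from its free evolution by at most $c_L|E|$, by Eqs. (2) and (3). Applying Eq. (22) at the start of each interval, we obtain

$$\frac1t\int_0^ty_i^2\,du\le16\beta\delta\Big(\frac1L\int_0^L|(B_i,B_i(s))|\,ds+o(1)\Big)+c_LE^2 .$$

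We insert this in Eqs. (21) and (17), and take $L\to\infty$ last. For the randomly reversed field, Theorem 1 allows the choice $\delta=bE^2t$ with probability tending to one, and then $E^2/\delta\le1/t$. This proves the second result.

**Theorem 2 (entropy production).** *Let $\beta\le\beta_0$ and let the list of observables be admissible.*

(a) *For any field with $|F|\le|E|$, static or not, and any $\delta\ge\max_{u\le t}w(u)$,*

$$\frac1t\int_0^t\Big|S(u)-S(0)-\frac{w(u)}T\Big|\,du=o(\delta)$$

*as $V,t\to\infty$, $\delta\to0$ and $E^2/\delta\to0$.*

(b) *For the randomly reversed field, if $\mu$ has no atoms, then in the limit (14)*

$$\frac1t\int_0^t\Big|S(u)-S(0)-\frac{\sigma_\epsilon E^2}T\,u\Big|\,du=o(E^2t)\quad\text{in probability}.\tag{23}$$

*Under the conditions of Theorem 1(b), the same holds in the limit (15) with the rate $\sigma E^2/T$.*

The rate is thus the same for every admissible coarse graining.

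The relaxation condition cannot be dropped. Suppose that $C_\infty$ is a positive constant $D$, as for free electrons in one clean band, and include $J$ in the list. For a static field and fixed $t$, the leading terms are $\langle J\rangle_t=DEt$ and $w=DE^2t^2/2$. Equations (18) and (20) then give $I\ge\langle J\rangle_t^2/2D=w$ to order $E^2$. Energy is absorbed, but no entropy is produced at this order.

## 6. Ohm's law and steady states of the relaxation-type von Neumann equations

The symmetry-separated equations introduced in [4] are

$$\begin{aligned}\dot\rho_{\rm a}&=-i[\mathcal H_0,\rho_{\rm a}]+iE[A,\rho_{\rm s}]-\epsilon\rho_{\rm a},\\ \dot\rho_{\rm s}&=-i[\mathcal H_0,\rho_{\rm s}]+iE[A,\rho_{\rm a}]-\epsilon_{\rm r}(\rho_{\rm s}-\rho_0),\end{aligned}\tag{24}$$

with $\epsilon_{\rm r}=1/\tau_{\rm r}$, $\rho_{\rm s}(0)=\rho_0$ and $\rho_{\rm a}(0)=0$. For $\epsilon_{\rm r}=0$ they are the standard averaged equations for telegraph noise [21], with $\rho_{\rm s}=\mathbb E\rho(t)$ and $\rho_{\rm a}=\mathbb E\,\xi_t\rho(t)$. The dynamics of Section 4 is therefore an exact realization of this scheme.

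More generally, put $\rho_\pm=\rho_{\rm s}\pm\rho_{\rm a}$ and $\gamma=(\epsilon-\epsilon_{\rm r})/2$. Then

$$\dot\rho_\pm=-i[\mathcal H_0\mp EA,\rho_\pm]+\gamma(\rho_\mp-\rho_\pm)+\epsilon_{\rm r}(\rho_0-\rho_\pm).\tag{25}$$

We assume $\epsilon_{\rm r}\le\epsilon$. Iterating in the gain terms $\gamma\rho_\mp+\epsilon_{\rm r}\rho_0$ then represents $\rho_\pm$ as mixtures of unitary conjugates of $\rho_0$. Write $\bar w=\langle\mathcal H_0\rangle_{\rho_{\rm s}}-\langle\mathcal H_0\rangle_0$. Convexity gives $0\le\Delta(\rho_{\rm s})\le\bar w$.

Some restriction on the rates is necessary, although positivity was asserted without one in [4]. For one fermion on two sites, $\mathcal H_0=\nu\hat S_z$ and $A=\hat S_x$ up to constants, with spin-$\frac12$ matrices. Let $z_0$ be the equilibrium polarization. As $\epsilon\to0$ at fixed $\epsilon_{\rm r}$, the stationary Bloch vector of $\rho_{\rm s}+\rho_{\rm a}$ tends to $z_0(-E/\nu,0,1)$. Its length exceeds one for large $E$.

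Solving the first of Eqs. (24), we obtain the current $j=V^{-1}{\rm Tr}\,J\rho_{\rm a}$. The second gives the energy balance:

$$j(t)=E\int_0^te^{-\epsilon s}\langle K(s)\rangle_{\rho_{\rm s}(t-s)}\,ds,\qquad \frac{d\bar w}{dt}=Ej-\epsilon_{\rm r}\bar w.\tag{26}$$

For $\epsilon\le1$, Eq. (3) gives $|j|\le c\epsilon^{-d-2}|E|$, and hence $\bar w(t)\le c\epsilon^{-d-2}E^2\min(t,\tau_{\rm r})$. Inserting this bound on $\Delta(\rho_{\rm s})$ into Eqs. (6) and (26), we obtain the third result.

**Theorem 3 (Ohm's law).** *Let $0<\epsilon\le1$ and $0\le\epsilon_{\rm r}\le\epsilon$. For all $V$, $E$ and $t$,*

$$\Big|j(t)-E\int_0^te^{-\epsilon s}C(s)\,ds\Big|\le|E|\,M_\epsilon\big(c\,\epsilon^{-d-2}E^2\min(t,\tau_{\rm r})\big).\tag{27}$$

*For a stable equilibrium state and fixed $\epsilon$, the error is $o(E)$ as $V\to\infty$ and $E^2\min(t,\tau_{\rm r})\to0$. For $\beta\le\beta_0$ it is at most $c\,\epsilon^{-p-1-d/2}E^2\sqrt{\min(t,\tau_{\rm r})}$.*

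No decay of time correlations is assumed here. At high temperature the conclusion holds for every $\mathcal H_0$.

For $\epsilon_{\rm r}>0$, the homogeneous part of Eq. (24) contracts the Hilbert–Schmidt norm at the rate $\epsilon_{\rm r}$. The solution thus converges to a steady state, in which $\bar w=\tau_{\rm r}Ej$. It follows that the nonlinear conductivity $j/E$ is nonnegative at every field strength.

As in [4], define $T_{\rm st}$ by equating the equilibrium energy to the stationary energy. Suppose that the equilibrium state is stable, and that the infinite-volume energy density has a derivative $c_V>0$ at $T$. With $V\to\infty$ taken first, Eq. (27) gives

$$T_{\rm st}=T+\frac{\tau_{\rm r}\sigma_\epsilon E^2}{c_V}+o(\tau_{\rm r}E^2).\tag{28}$$

Suzuki's formula therefore remains valid when $\tau_{\rm r}$ diverges, as long as $\tau_{\rm r}E^2\to0$.

## 7. Summary and discussion

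We have derived Joule's law and the entropy production $\sigma E^2/T$ from the exact unitary dynamics for $1\ll t\ll E^{-2}$. Conservation of the von Neumann entropy makes the absorbed energy a measure of the distance from equilibrium, and this keeps the response close to Kubo's. Passivity prevents a large current from persisting, which suppresses the fluctuations of the work. The decay of equilibrium correlations then prevents the absorbed energy from being stored in the macroscopic variables.

The results have the following limits.

- The decay of equilibrium correlations is an assumption in Theorems 1 and 2, as the finiteness of $\sigma$ is in [4]. Theorem 1(a) identifies exactly how much decay Joule's law requires.
- Theorem 2 is proved at high temperature and in the time-averaged sense.
- Theorem 1 does not cover a field that is never reversed. Appendix B shows that a finite positive Kubo conductivity is insufficient in that case.
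- We make no claim at $E^2t\sim1$, where one would need to know whether the system thermalizes at a new temperature.

## Appendix A. Locality and stability of the equilibrium state

### A.1. Locality norms

For an operator $X$ and a site $x$, let $|X|_{x,k}$ be the infimum of $\sum_{r\ge1}r^k\|X_r\|$ over all decompositions $X=\sum_rX_r$, with $X_r$ supported in the ball of radius $r$ about $x$. This norm is submultiplicative. Let $\|B\|_k$ be the infimum of $\max_x|B_x|_{x,k}$ over decompositions $B=\sum_xB_x$. By averaging, the pieces may be chosen to share the self-adjointness, fermion parity or number conservation of their sum. Clearly $|\langle B\rangle_\rho|\le\|B\|_0$.

We say that $G=\sum_xG_x$ has type $(r_0,h)$ if its terms are even and self-adjoint, have norm at most $h$, and are supported within distance $r_0\ge1$ of $x$.

Let $X$ be supported in a ball of radius $r$. By the Lieb–Robinson bound [22], $e^{itG}Xe^{-itG}$ differs from the evolution restricted to the ball of radius $r+l$ by at most

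$$c\|X\|r^d\exp\big(chr_0^d|t|-l/2r_0\big).$$

Telescope over $l$ in steps of $2r_0$, starting from $2r_0\lceil chr_0^d|t|+r\rceil$. This gives the first of the following bounds, and counting overlapping terms gives the second:

$$|e^{itG}Xe^{-itG}|_{x,k}\le c_k\big[r_0^{d+1}(1+h|t|)\big]^k|X|_{x,k},\qquad|[G,X]|_{x,k}\le c_khr_0^{k+d}|X|_{x,k+d}.\tag{A.1}$$

If $X_r$ conserves $N$, we may replace $A$ in $[X_r,A]$ by $\sum_{|y-x|\le r}(y_1-x_1)n_y$, whose norm is at most $cr^{d+1}$. For local $B$ we conclude that

$$\|B(s)\|_k\le c_k(1+|s|)^k,\qquad\|[B(s),A]\|_k\le c_k(1+|s|)^{k+d+1}.\tag{A.2}$$

The case $k=0$ is Eq. (3).

### A.2. Unique phase

Let $V\to\infty$ and $\Delta(\rho_\Lambda)\to0$. Averaging over fermion parity does not increase $\Delta$, so we may take $\rho_\Lambda$ even. Pass to a subsequence along which the spatial averages of $\rho_\Lambda$ converge. The limit is translation invariant and has the limiting energy density. By subadditivity, its entropy density is at least $\limsup S_{\rm vN}(\rho_\Lambda)/V$. It therefore minimizes the free energy density, and so it is the unique equilibrium state [23].

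By the Lieb–Robinson bound, $K(s)$ is a sum of translates of one local operator, up to boundary terms and uniformly small tails. Thus $\langle K(s)\rangle_{\rho_\Lambda}$ and $\langle K(s)\rangle_0$ have the same limit. This proves stability in case (i).

### A.3. High temperature

We prove Eq. (19) with an auxiliary dissipative dynamics. Its construction is taken from [24], and the contraction argument follows [25]. Related functional inequalities for spin systems appear in [26]. We include the proof because we need fermions and a polynomial dependence on the range of $B$.

Let $\gamma_\alpha$ be the Majorana operators, with $\gamma_\alpha^2=1$. Let $\Theta_\alpha$ be the automorphism that changes the sign of $\gamma_\alpha$ alone. For even $B$, put $\nabla_\alpha=1-\Theta_\alpha$ and ${\rm Lip}\,B=\max_\alpha\|\nabla_\alpha B\|$. For $G$ of type $(r_0,2)$, with ${\rm ad}=[G,\cdot\,]$, define

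$$W_\alpha=e^{-{\rm ad}^2-{\rm ad}/4}\gamma_\alpha,\qquad Y_\alpha=\tfrac i2\tanh({\rm ad}/4)(W_\alpha^\dagger W_\alpha),$$

$$\mathcal L^G_\alpha B=W_\alpha^\dagger BW_\alpha-\tfrac12\{W_\alpha^\dagger W_\alpha,B\}+i[Y_\alpha,B],\qquad\mathcal L^G=\sum_\alpha\mathcal L_\alpha^G .$$

The state $\rho\propto e^{-G}$ is stationary for each $\mathcal L_\alpha^G$. Indeed, $W_\alpha\rho W_\alpha^\dagger=\rho^{1/2}W_\alpha^\dagger W_\alpha\rho^{1/2}$. In the eigenbasis of $G$, stationarity then reduces to the identity $1-\cosh\frac\nu2+\tanh\frac\nu4\sinh\frac\nu2=0$. For $G=0$ we have $\mathcal L^0_\alpha=-\nabla_\alpha$ on even operators.

The function $e^{-\nu^2-\nu/4}$ is the Fourier transform of a Gaussian, and $\nu^{-1}\tanh(\nu/4)$ is that of $\pi^{-1}\log\coth\pi|t|$. Both kernels have finite absolute moments of all orders.

Let $G$ and $G'$ have type $(r_0,2)$, and let $G-G'$ have type $(r_0,\lambda)$. Use the norms $|\cdot|_{x,k}$ centred at the site of $\gamma_\alpha$. Equation (A.1) bounds $W_\alpha$ and $W'_\alpha$ by a constant times a power of $r_0$. Together with Duhamel's formula, it bounds $W_\alpha-W_\alpha'$ and $Y_\alpha-Y'_\alpha$ by $c\lambda$ times a power of $r_0$. Taking $k=2d+2$ and collecting pieces of equal radius, we obtain

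$$\mathcal L^G_\alpha-\mathcal L^{G'}_\alpha=\sum_{r\ge1}\mathcal R_{\alpha,r},\qquad\|\mathcal R_{\alpha,r}\|\le c\lambda r_0^{n_0}r^{-2d-2},\qquad n_0=n_0(d).\tag{A.3}$$

Each $\mathcal R_{\alpha,r}$ is a sum of maps $B\mapsto XBX'-\frac12\{XX',B\}$ and $B\mapsto i[Y,B]$. Here $X,X'$ are odd, $Y$ is even, and all are supported in the ball of radius $r$ about $\alpha$. Such a map commutes with the $\Theta_{\alpha'}$ outside the ball, and it annihilates even operators supported outside the ball. Averaging $B$ over the $\Theta_{\alpha'}$ inside the ball produces an operator of this kind. Therefore

$$\|\mathcal R_{\alpha,r}B\|\le cr^d\|\mathcal R_{\alpha,r}\|\,{\rm Lip}\,B.\tag{A.4}$$

First take $G=\beta\mathcal H_0$ and $G'=0$, and put $B_t=e^{t\mathcal L^G}B$. Then

$$\frac d{dt}\nabla_\alpha B_t=\Big(\sum_{\alpha'\ne\alpha}\mathcal L^G_{\alpha'}-2\Big)\nabla_\alpha B_t+\sum_r\nabla_\alpha\mathcal R_{\alpha,r}B_t+\sum_{\alpha'\ne\alpha}\sum_r[\nabla_\alpha,\mathcal R_{\alpha',r}]B_t .$$

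For each $r$, at most $cr^d$ of the commutators are nonzero. By Eqs. (A.3) and (A.4), the last two sums have norm at most $c'\beta\,{\rm Lip}\,B_t$, with $c'$ independent of $\beta$. The Lindblad operator $\sum_{\alpha'\ne\alpha}\mathcal L^G_{\alpha'}$ generates contractions in operator norm. If $c'\beta\le1$, Gronwall's inequality gives ${\rm Lip}\,B_t\le e^{-t}\,{\rm Lip}\,B$. Thus $B_t$ tends to a multiple of the identity, and by stationarity this multiple is ${\rm Tr}\,\rho_0B$.

Next let $B$ have type $(r_0,1)$, with $r_0$ at least the range of $\mathcal H_0$. For $|\lambda|\le1$, put $G'=G-\lambda B$ and $\rho_\lambda\propto e^{-G'}$. Stationarity of $\rho_\lambda$ for $\mathcal L^{G'}$ gives

$$\frac d{d\lambda}P(\lambda B)=\langle B\rangle_{\rho_\lambda}-\langle B\rangle_0=\int_0^\infty\big\langle(\mathcal L^{G'}-\mathcal L^G)B_t\big\rangle_{\rho_\lambda}dt .$$

Since ${\rm Lip}\,B\le cr_0^d$, this derivative is at most $c|\lambda|r_0^{n_0+d}$ in modulus. For $|\lambda|>1$ the same bound is trivial. Hence $P(\lambda B)\le c\lambda^2r_0^{n_0+d}$ for all real $\lambda$. Optimizing over $\lambda$ in Eq. (18), we find

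$$|\langle B\rangle_\rho-\langle B\rangle_0|\le cr_0^{(n_0+d)/2}\sqrt{\Delta(\rho)} .$$

A general even self-adjoint $B$ is a sum over $r$ of operators of type $(r,2\|B\|_{k_0}r^{-k_0})$. Summing with $k_0=n_0+d+2$ proves the first bound in Eq. (19). By Eq. (18) this implies $P(\lambda B)\le c\lambda^2\|B\|_{k_0}^2$, which gives the second. Applying Eq. (19) to $K(s)$ and using Eq. (A.2), we obtain stability and Eq. (7), with $p=k_0+d+2$.

For Eq. (20) we use the standard high-temperature polymer expansion [27], in the following form. There are $c_0,c_1>0$ such that, for even operators $\Phi_X$ on connected sets $X$, not necessarily self-adjoint, with

$$\sup_x\sum_{X\ni x}e^{c_1|X|}\|\Phi_X\|\le c_0,$$

the normalized trace of $\exp(-\sum_X\Phi_X)$ has an analytic logarithm bounded by $cV$. After decreasing $\beta_0$ if necessary, this applies to $\beta\mathcal H_0-\lambda B$ for complex $|\lambda|\le2\lambda_r$. Cauchy's estimate then gives Eq. (20).

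## Appendix B. Failure of Joule's law in a static field before the heating time

Divide the square lattice into uncoupled strips perpendicular to the field. Let an asymptotic fraction $f_\ell=1/[\ell(\ell-1)]$ of the sites lie in strips of width $\ell\ge2$, and take boxes consisting of whole strips.

Identify the $\ell$ positions across a strip with the eigenstates of $\hat S_z$ for spin $(\ell-1)/2$. As the one-particle Hamiltonian take

$$\nu\hat S_x,\qquad\nu=v(q)/\ell,\qquad v(q)=2+\cos q,$$

where $q$ is the wave number along the strip. The hopping has finite range and is bounded uniformly in $\ell$. Up to a constant, the position operator is $\hat S_z$.

In each block $(\ell,q)$, the spin commutation relations show that $J$ and $K(s)$ are the second quantizations of $\nu\hat S_y$ and $-\nu\hat S_x\cos\nu s$. Hence

$$C_\infty(s)=\int_{-\pi}^\pi\frac{dq}{2\pi}\sum_\ell f_\ell D_\ell(q)\cos\nu s,\qquad D_\ell(q)=\frac1{2\ell}\sum_{m=-(\ell-1)/2}^{(\ell-1)/2}\nu m\tanh\frac{\beta\nu m}2 .$$

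The integration over $q$ shows that $\mu$ has no atoms. The functions $D_\ell$ are uniformly bounded. As $\ell\to\infty$ they converge uniformly to

$$D(q)=\frac12\int_{-1/2}^{1/2}vz\tanh(\beta vz/2)\,dz>0 .$$

The sum over $\ell$ in $\sigma_\epsilon$ is a Riemann sum in the variable $\epsilon\ell$, and so

$$\sigma=\lim_{\epsilon\to0}\int_{-\pi}^\pi\frac{dq}{2\pi}\sum_\ell\frac{f_\ell D_\ell(q)\,\epsilon}{\epsilon^2+v(q)^2/\ell^2}=\int_{-\pi}^\pi\frac{D(q)}{4v(q)}\,dq\in(0,\infty).$$

In a static field, each block precesses about the axis $(\nu,0,-E)$ with frequency $\Omega=(\nu^2+E^2)^{1/2}$. For all $t$ this gives

$$w(t)=\int_{-\pi}^\pi\frac{dq}{2\pi}\sum_\ell f_\ell D_\ell(q)\frac{E^2(1-\cos\Omega t)}{\Omega^2}\le c\sum_\ell\frac{\min(1,E^2\ell^2)}{\ell^2}\le c|E| .$$

Thus $w(t)/E^2t\to0\ne\sigma$ as soon as $|E|t\to\infty$. For $\beta\le\beta_0$, Theorem 1(a) applies to the same model, so any fixed positive reversal rate restores Joule's law throughout $1\ll t\ll E^{-2}$.

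## References

[1] R. Kubo, J. Phys. Soc. Jpn. 12 (1957) 570.

[2] N. G. van Kampen, Phys. Norv. 5 (1971) 279.

[3] J. Dereziński, V. Jakšić, C.-A. Pillet, arXiv:2601.20373, Section 13.2.

[4] M. Suzuki, Irreversibility and entropy production in transport phenomena I, arXiv:1103.1954.

[5] M. Suzuki, Irreversibility and entropy production in transport phenomena II, arXiv:1111.2118.

[6] W. Pusz, S. L. Woronowicz, Commun. Math. Phys. 58 (1978) 273.

[7] J.-B. Bru, W. de Siqueira Pedra, C. Hertling, arXiv:1611.07706; arXiv:1611.07730.

[8] J.-B. Bru, W. de Siqueira Pedra, arXiv:1702.08881; arXiv:1703.02276.

[9] R. L. Greenblatt, M. Lange, G. Marcelli, M. Porta, Commun. Math. Phys. 405 (2024) 75.

[10] M. Porta, G. Scola, H. P. Singh, arXiv:2509.08665.

[11] J. Henheik, M. Lemm, T. Wessel, arXiv:2610.25249.

[12] D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers, Commun. Math. Phys. 354 (2017) 809.

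[13] A. Russomanno, A. Silva, G. E. Santoro, arXiv:1306.2805.

[14] M. Mierzejewski, P. Prelovšek, Phys. Rev. Lett. 105 (2010) 186405.

[15] Z. Cai, C. Hubig, U. Schollwöck, arXiv:1609.08518.

[16] T. Mori, arXiv:1606.07199.

[17] Y. Chiba, Y. Yoneta, R. Hamazaki, A. Shimizu, arXiv:2602.06657.

[18] H.-T. Yau, Lett. Math. Phys. 22 (1991) 63.

[19] G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan, Martingale approach to some limit theorems, Duke Univ. Math. Ser. III (1977); C. Kipnis, S. R. S. Varadhan, Commun. Math. Phys. 104 (1986) 1.

[20] E. T. Jaynes, Phys. Rev. 108 (1957) 171.

[21] V. E. Shapiro, V. M. Loginov, Physica A 91 (1978) 563.

[22] E. H. Lieb, D. W. Robinson, Commun. Math. Phys. 28 (1972) 251; B. Nachtergaele, R. Sims, A. Young, Contemp. Math. 717 (2018) 93.

[23] H. Araki, H. Moriya, Rev. Math. Phys. 15 (2003) 93.

[24] C.-F. Chen, M. J. Kastoryano, A. Gilyén, arXiv:2311.09207; Z. Ding, B. Li, L. Lin, Commun. Math. Phys. 406 (2025) 67.

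[25] A. W. Majewski, B. Zegarliński, Math. Phys. Electron. J. 1 (1995), Paper 2; C. Rouzé, D. Stilck França, Á. M. Alhambra, arXiv:2411.04885; Š. Šmíd, R. Meister, M. Berta, R. Bondesan, arXiv:2510.04954.

[26] G. De Palma, C. Rouzé, Ann. Henri Poincaré 23 (2022) 3391; H. Chen, Z. Ding, J. Lu, arXiv:2610.31571.

[27] R. Kotecký, D. Preiss, Commun. Math. Phys. 103 (1986) 491; D. Ueltschi, J. Stat. Phys. 95 (1999) 693.
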